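\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\RCZ}{\textnormal{\texttt{RCZ}}}

\title{Optimal Regret for Piecewise Linear Rewards:\\Minimax Rates and Instance-Wise Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Learning a linear contract, a posted price, or a first-price bid requires maximizing the product of a known monotone function and an unknown one. Bacchiocchi, Castiglioni, Marchesi, and Gatti model these tasks as \emph{bandits with monotone jumps} and prove a regret bound of $O(\sqrt{nT}\log^2 T)$ for $n$ pieces and $T$ rounds. We show that the minimax regret is $\Theta(\min\{\sqrt{nT},T^{2/3}\})$ for all $n\ge2$ and all $T$, with \emph{no logarithmic factor}. One deterministic algorithm attains this rate without knowing $n$ or $T$. Its guarantee still holds when $T$ is replaced by the expected total reward of an optimal action, and this refinement is also tight. Both bounds follow from an instance-dependent bound that holds for arbitrary monotone mean functions. For binary feedback and under a nondegeneracy condition, we prove a matching lower bound around each individual instance.
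\end{abstract}

\tableofcontents

\section{Introduction}

In many microeconomic problems, a decision maker trades a known margin against an unknown response. A seller who posts a price $p$ earns $p$ times the probability of a sale, and this probability falls as $p$ grows. A principal who offers an agent a share $\rho$ of a project keeps $1-\rho$ times the project's expected reward, and this reward rises with $\rho$. With finitely many buyer valuations or agent's actions, the response is a step function and the objective is \emph{piecewise linear}.

A learner who knew where the $n$ steps are would face an $n$-armed bandit, whose minimax regret is $\Theta(\sqrt{nT})$ for $2\le n\le T$~\cite{AB09}. In this paper, we show that knowing neither the positions of the steps nor their number costs only a constant factor.

\subsection{The Learning Problem}

We work in the \emph{Bandit with Monotone Jumps} (BwMJ) framework of Bacchiocchi et al.~\cite{BCMG25}. In each round, the learner picks $\alpha\in[0,1]$, observes a sample $x\in[0,1]$ with mean $\mu(\alpha)$, and earns $\ell(\alpha)x$. The function $\ell$ is known and decreasing. The function $\mu$ is an unknown nondecreasing step function with $n$ pieces. The regret $R_T$ is measured against the optimal expected reward per round, denoted by $\OPT$.

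The main theorem of~\cite{BCMG25} gives $R_T=O(\sqrt{nT}\log^2T)$ for a known horizon $T$. The same paper proves an $\Omega(\sqrt{nT})$ lower bound for $3\le n\le T^{1/3}$, and it resorts to uniform discretization for larger $n$. To our knowledge, the gap between the two bounds has remained open, even for constant $n$.

\subsection{Our Results and Techniques}

Our main result closes this gap over the whole range of parameters. Throughout the paper, $c$ and $C$ denote positive universal constants, which we do not optimize.

\begin{theorem}\label{thm:intro}
There is a deterministic algorithm, whose only input is $\ell$, that satisfies
\[
R_T\le C\min\Big\{T\cdot\OPT,\ \sqrt{nT\cdot\OPT},\ (T\cdot\OPT)^{2/3}\Big\}
\]
in every BwMJ instance and for every $T$. Conversely, for all $n\ge2$, $T\ge1$, and $\theta\in(0,1]$, every policy has regret at least $c\min\{\theta T,\sqrt{n\theta T},(\theta T)^{2/3}\}$ in some instance with at most $n$ pieces and $\OPT\le\theta$. In particular, the minimax regret is $\Theta(\min\{\sqrt{nT},T^{2/3}\})$.
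\end{theorem}

The two parts are proved in Corollary~\ref{cor:main} and Theorem~\ref{thm:minimax}. The upper bound does not need $\ell$ to be linear, and it allows $n=\infty$. Our analysis has two further consequences.

\begin{itemize}
\item \textbf{Tight rates for contracts and auctions.} We determine the minimax regret, up to constants, for linear contracts, Bayesian linear contracts, and posted prices with finitely many valuations. See Table~\ref{tab:results}.
\item \textbf{Optimality around each instance.} Write the problem in terms of prices (Section~\ref{sec:prices}). Let $g(p)$ be the relative suboptimality of price $p$, let $g_\eps=\max\{g,\eps\}$, and let $G$ be the optimal expected total revenue. The regret of our algorithm is at most a constant times
\[
\Phi_T=\inf_{0<\eps\le1}\left\{\eps G+\int_0^1\frac{\log(e\,g_\eps(p)/\eps)}{g_\eps(p)^2}\,dp\right\}.
\]
Now fix an instance with binary feedback, and consider the instances obtained from it by inserting at most two pieces, at most doubling the optimum. The minimax regret over this family has order $\Phi_T+\sqrt G$, and our algorithm attains it without knowing the family (Theorem~\ref{thm:local}). This lower bound excludes instances in which an optimal price sells with probability one, and its constant deteriorates near them. Theorem~\ref{thm:intro} has no such restriction.
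\end{itemize}

\begin{table}[t]
\centering
\caption{Regret bounds with at most $n$ pieces, actions, or valuations, and at most $d$ types. Here $n\ge2$, with $n\ge3$ in the last row. Each upper bound in the last column is attained by Algorithm~\ref{alg:main}.}
\label{tab:results}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\toprule
Problem & Bacchiocchi et al.~\cite{BCMG25} & This paper\\
\midrule
BwMJ & $O(\sqrt{nT}\log^2T)$ & $\Theta(\min\{\sqrt{nT},T^{2/3}\})$\\
Linear contracts & $O(\sqrt{nT}\log^2T)$ & $\Theta(\min\{\sqrt{nT},T^{2/3}\})$\\
Bayesian linear contracts & $O(\sqrt{ndT}\log^2T)$ & $\Theta(\min\{\sqrt{ndT},T^{2/3}\})$\\
Posted prices & $O(\sqrt{nT}\log^2T)$ & $\Theta(\min\{\sqrt{nT},T^{2/3}\})$\\
\bottomrule
\end{tabular}
\end{table}

The logarithms in~\cite{BCMG25} come from binary searches that locate jumps to precision $1/T$, and from requiring all estimates to be accurate at once. Our algorithm does not search for jumps. It keeps a partition into cells, plays the cell with the largest optimistic index, and halves a cell when its statistical error matches its width.

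The main new ingredient is the confidence level of a cell. It depends on the revenue collected so far and on the cell's \emph{rank}, that is, the total length of the cells of the same depth created no later than it. The rank takes the place of the unknown $n$. These confidence levels can be as small as a constant, so the algorithm makes mistakes with constant probability. We bound the expected cost of the mistakes by a weighted size of the tree of cells. We then show that the mistakes account for less than half of that size, and the resulting inequality bounds both quantities.

\subsection{Related Works}

\paragraph{Online learning in contract design}
Ho et al.~\cite{HSV16} apply adaptive discretization to contracts and prices. Zhu et al.~\cite{Zhu23} show that the regret for linear contracts is $\widetilde\Theta(T^{2/3})$ when the number of actions is unrestricted. Ai et al.~\cite{ASZ26} determine the rate for general bounded contracts with a fixed number of outcomes, up to logarithms. The work closest to ours is~\cite{BCMG25}, from which we take the framework and its applications.

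\paragraph{Dynamic pricing}
The study of regret in posted-price auctions goes back to Kleinberg and Leighton~\cite{KL03}. For $n$ unknown valuations, Cesa-Bianchi et al.~\cite{CCP19} prove an $\Omega(\sqrt{nT})$ lower bound when $3\le n\le T^{1/3}$, and an upper bound of $\widetilde O(\sqrt{nT})$ plus an instance-dependent term. They also use the optimistic value of a price interval on which our index is based: its right endpoint times the demand at its left endpoint. Guarantees relative to the optimal revenue appear, with logarithmic factors, in adversarial pricing~\cite{BKRW04,BDHN17}. Dai et al.~\cite{DLS26} prove instance-wise near-optimality for a seller who offers menus, which give richer feedback than prices. Like them, we express instance-wise optimality through nearby instances of comparable complexity.

\paragraph{Continuum-armed bandits}
Optimistic refinement of a partition originates in the zooming algorithm~\cite{KSU08} and in HOO~\cite{BMSS11}. Complexity measures given by integrals of the gap appear in Lipschitz optimization~\cite{BCG21}. Potfer and Perchet~\cite{PP26} give integral regret bounds for Lipschitz bandits, with lower bounds that match the large-gap part up to logarithmic factors.

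\paragraph{Bandit algorithms without logarithmic factors}
Removing $\log T$ by lowering confidence levels is the idea behind MOSS~\cite{AB09} and its anytime version~\cite{DP16}. Lattimore~\cite{Lat18} uses data-dependent confidence levels for finitely many arms. MOSS on a uniform grid already gives $O(T^{2/3})$ in our setting, so that bound by itself is not new. We also use linear confidence boundaries (see~\cite{HRMS20}), and we obtain relative accuracy by stopping on the sum of the observations, as in~\cite{DKLR00}.

\section{Bandits with Monotone Jumps}

\subsection{Model and Regret}

We use a slightly more general model than~\cite{BCMG25}. The learner knows a nonincreasing, left-continuous function $\ell:[0,1]\to[0,1]$. Each action $\alpha\in[0,1]$ has an unknown distribution $\nu_\alpha$ on $[0,1]$, whose mean $\mu(\alpha)$ is nondecreasing in $\alpha$. The number of \emph{pieces} $n\in\mathbb N_+\cup\{\infty\}$ is the number of values of $\mu$.

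In round $t$, the learner chooses $\alpha_t$ based on the past, observes a fresh sample $x_t\sim\nu_{\alpha_t}$, and earns $\ell(\alpha_t)x_t$. We let
\[
u(\alpha)=\ell(\alpha)\mu(\alpha),\qquad \OPT=\sup_\alpha u(\alpha),\qquad R_T=T\cdot\OPT-\E\sum_{t=1}^Tu(\alpha_t).
\]
We assume $\OPT>0$, since otherwise the regret is zero.

In~\cite{BCMG25}, $\ell$ is linear and strictly decreasing, and $\nu_\alpha$ is constant on each of $n$ intervals $[\overline\alpha_i,\overline\alpha_{i+1})$, the last of which is closed. Our minimax lower bound uses only instances of this form. All our lower bounds allow randomized policies that know $T$.

\subsection{From Actions to Prices}\label{sec:prices}

A \emph{demand curve} is a nonincreasing function $D:[0,1]\to[0,1]$. Posting a price $p$ returns a sample in $[0,1]$ with mean $D(p)$. We write
\[
r(p)=pD(p),\qquad v=\sup_p r(p),\qquad G=Tv,\qquad g(p)=1-\frac{r(p)}v,\qquad R_T(D)=G-\E\sum_{t=1}^Tp_tx_t.
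\]

Every BwMJ instance reduces to this form. To post $p$, play
\[
\alpha(p)=\max\{\alpha:\ell(\alpha)\ge p\,\ell(0)\},
\]
which exists by left-continuity. Then $D(p)=\mu(\alpha(p))$ is a demand curve with at most $n$ values, and $u(\alpha(p))\ge\ell(0)r(p)$. Conversely, for any $\alpha$, the price $p=\ell(\alpha)/\ell(0)$ satisfies $\alpha(p)\ge\alpha$, so $\ell(0)r(p)\ge u(\alpha)$. Therefore
\begin{equation}\label{eq:reduction}
\OPT=\ell(0)v\qquad\text{and}\qquad R_T\le\ell(0)R_T(D).
\end{equation}
For $\ell(\alpha)=1-\alpha$, the two problems are identical under $p=1-\alpha$.

\subsection{The Complexity of an Instance}

All logarithms are natural. For $\eps\in(0,1]$, let $g_\eps=\max\{g,\eps\}$ and define
\[
\psi_\eps(s)=\frac{\log(es/\eps)}{s^2}\quad(s\ge\eps),\qquad
J_D(\eps)=\int_0^1\psi_\eps(g_\eps(p))\,dp,\qquad
\Phi_T(D)=\inf_{0<\eps\le1}\{\eps G+J_D(\eps)\}.
\]
The function $\psi_\eps$ is decreasing and satisfies
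\begin{equation}\label{eq:psi}
\psi_\eps(2s)\le\frac{\psi_\eps(s)}2,\qquad \psi_\eps(s)\le\frac1{\eps s},\qquad \int_\eps^\infty\psi_\eps(s)\,ds=\frac2\eps.
\end{equation}
In particular, $1\le\psi_\eps(1)\le J_D(\eps)\le\eps^{-2}$. The integrand of $J_D$ is continuous and nonincreasing in $\eps$, and hence so is $J_D$. The number of pieces enters our upper bounds only through the next lemma.

\begin{lemma}\label{lem:piece}
If $D$ is constant on an interval $P$, then $\int_P\psi_\eps(g_\eps(p))\,dp\le3/\eps$.
\end{lemma}
\begin{proof}
We may assume $b=\sup P>0$. Let $y$ be the value of $D$ on $P$. Since $by\le v$, we have $g(p)\ge1-p/b$ on $P$. The integral is thus at most $b\int_0^1\psi_\eps(\max\{s,\eps\})\,ds\le3/\eps$, by~\eqref{eq:psi}.
\end{proof}

\section{Applications to Microeconomic Settings}\label{sec:applications}

We recall the reductions of~\cite{BCMG25}, together with the converse reductions needed for lower bounds.

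\subsection{Hidden-Action Principal-Agent Problems}

An agent has $n$ actions. Action $i$ has cost $c_i$ and yields a random reward in $[0,1]$ with mean $\mu_i$. Under a linear contract $\alpha$, the agent maximizes $\alpha\mu_i-c_i$, with ties broken in favor of the principal. The principal sees the reward and keeps a share $\ell(\alpha)=1-\alpha$. The mean reward of the best response is nondecreasing in $\alpha$, so this is a BwMJ instance with at most $n$ pieces. In the \emph{Bayesian} problem, the agent has one of $d$ unobserved types, drawn independently in each round. Averaging over types gives at most $d(n-1)+1$ pieces.

Conversely, consider a BwMJ instance with $\ell(\alpha)=1-\alpha$, Bernoulli feedback, breakpoints $0=\overline\alpha_1<\dots<\overline\alpha_k<1$, and means $\mu_1<\dots<\mu_k$. Give action $i$ a Bernoulli reward with mean $\mu_i$, and set $c_1=0$ and $c_i=c_{i-1}+\overline\alpha_i(\mu_i-\mu_{i-1})$. The agent gains $(\alpha-\overline\alpha_i)(\mu_i-\mu_{i-1})$ by moving from action $i-1$ to action $i$. Hence the best response is the largest $i$ with $\overline\alpha_i\le\alpha$, and the instance is realized with $k$ actions.

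If $2\le k\le d(n-1)+1$, the same instance can be realized with at most $d$ types and $n$ actions. Divide its jumps into at most $d$ nonempty groups of at most $n-1$ jumps each. To a group carrying a fraction $w$ of the total increase $\mu_k-\mu_1$, assign a type of probability $w$. The mean function of this type starts at $\mu_1$ and has the jumps of the group, scaled by $1/w$. It stays in $[\mu_1,\mu_k]$, and the average over types is $\mu$.

\subsection{Posted-Price and First-Price Auctions}

If a buyer's valuation $V\in[0,1]$ takes at most $n$ values, then $D(p)=\mathbb P(V\ge p)$ takes at most $n+1$ values. Conversely, a left-continuous demand curve with at most $n-1$ values has this form on $(0,1]$, with $V$ supported on $0$ and the right endpoints of the pieces. The price $0$ is irrelevant for lower bounds, as it gives the seller neither revenue nor information.

In a first-price auction, a bidder with fixed valuation $v_0$ faces an i.i.d.\ highest competing bid. Take $\ell(\alpha)=\max\{v_0-\alpha,0\}$ and let $\mu(\alpha)$ be the probability that bid $\alpha$ wins. Our algorithm posts only positive prices, so it bids below $v_0$, where $\ell$ is the true margin.

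\section{An Optimal Anytime Algorithm for the BwMJ Framework}\label{sec:algorithm}

Section~\ref{sec:rcz} describes the algorithm. Sections~\ref{sec:weights} and~\ref{sec:optimism} bound the costs of exploration and of underestimation in terms of the size of its tree of cells. Section~\ref{sec:tree} bounds that size, and Section~\ref{sec:together} derives the regret bounds.

\subsection{Rank-Calibrated Zooming}\label{sec:rcz}

The \emph{cells} of depth $0$, or \emph{roots}, are the intervals $[2^{-k},2^{1-k}]$ for $k\ge1$. The cells of depth $j+1$ are the closed halves of the cells of depth $j$. Thus the cells of each depth tile $(0,1]$. For a cell $I$ of depth $j$, let $p_I$ be its left endpoint, let $|I|$ be its length, and set $D_I=D(p_I)$ and $s_I=s_j=2^{-j}$. The number $s_I$ measures the relative width of $I$:
\begin{equation}\label{eq:geometry}
|I|\le s_Ip_I\le2|I|,\qquad \sup_{p\in I}r(p)\le(1+s_I)p_ID_I.
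\end{equation}

Algorithm~\ref{alg:main}, called \emph{Rank-Calibrated Zooming} (\RCZ), maintains a set of active cells. For each cell $I$, it stores the number $N_I$ of rounds in which $I$ was selected and the sum $S_I$ of the observations in those rounds. It also stores $Q$, which is one plus the revenue collected, and the total length $m_j$ of the cells of depth $j$ created so far. A new cell of depth $j$ receives a number $q_I$, equal to $8^j$ times its rank, which never changes afterwards.

\begin{algorithm}[ht]
\caption{\texttt{Rank-Calibrated Zooming (RCZ)}}\label{alg:main}
\begin{algorithmic}[1]
\State $Q\gets1$, $m_0\gets1$, and $m_j\gets0$ for all $j\ge1$
\State Create and activate every root $I$, with $q_I\gets1$ and $N_I,S_I\gets0$
\For{$t=1,2,\dots$}
\State For each active $I$, set $L_I\gets8\log(eQ/q_I)$ and $U_I\gets(1+s_I)^2\,p_I\,\dfrac{S_I+1+L_I/s_I}{N_I+1}$\label{line:index}
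\State Select the active cell $I$ with the largest index $U_I$, breaking ties toward higher prices
\State Post $p_t=p_I$ and observe $x_t$
\State $N_I\gets N_I+1$, \ $S_I\gets S_I+x_t$, \ $Q\gets Q+p_tx_t$
\If{$S_I\ge L_I/s_I^2$}\Comment{$L_I$ as computed in Line~\ref{line:index}}
\State $j\gets\mathrm{depth}(I)+1$, \ $m_j\gets m_j+|I|$
\State \emph{Split} $I$: replace it by its two halves $I'$, each with $q_{I'}\gets8^jm_j$ and $N_{I'},S_{I'}\gets0$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Among the roots never selected, the highest one has the largest index. So the maximum exists, and round $t$ requires only $O(t)$ index evaluations.

For the analysis, fix $D$, $T$, and $\eps\in(0,1]$. An argument $(t)$ denotes a value at the start of round $t$. From now on, $N_I,S_I,m_j,Q$ without an argument denote values after round $T$. The counters of a cell are zero before its creation and frozen after its split. We define $L_I(t)=8\log(eQ(t)/q_I)$ for all cells created before round $t$, active or not. Note that $\E Q\le1+G$.

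We measure the size of the tree by
\[
\Sigma=\sum_{j\ge0}\omega_j\,\E m_j,\qquad\text{where}\quad \omega_j=4^j\log\big(e\max\{1,s_j/\eps\}\big).
\]
This sum is finite, since $m_j\le1$ for all $j$ and $m_j=0$ for $j>T$. We have $\omega_j=\psi_\eps(s_j)$ when $s_j\ge\eps$, and
\begin{equation}\label{eq:omega}
2\omega_j\le\omega_{j+1}\le4\omega_j\qquad\text{for all }j\ge0.
\end{equation}

Our only concentration tool is Ville's inequality: a nonnegative supermartingale started at $1$ ever reaches $e^y$ with probability at most $e^{-y}$.

\begin{lemma}\label{lem:ville}
Fix a cell $I$ and $\lambda>0$, and let
\[
Y^-=\max_{t\le T+1}\Big\{\frac{\lambda}{1+\lambda}D_IN_I(t)-\lambda S_I(t)\Big\},\qquad
Y^+=\max_{t\le T+1}\big\{\lambda S_I(t)-(e^\lambda-1)D_IN_I(t)\big\}.
\]
Given that $I$ is created, and given the history up to its creation, each of $Y^-$ and $Y^+$ is at least $y$ with probability at most $e^{-y}$, for every $y\ge0$.
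\end{lemma}
\begin{proof}
If $x\in[0,1]$ has mean $D_I$, convexity gives $\E e^{\pm\lambda x}\le\exp(D_I(e^{\pm\lambda}-1))$. Also, $1-e^{-\lambda}\ge\lambda/(1+\lambda)$. The exponentials of the two expressions in braces are therefore supermartingales. They equal $1$ until $I$ is created. Apply Ville's inequality from that stopping time on.
\end{proof}

\subsection{The Cost of Exploration}\label{sec:weights}

As long as the largest index is at least $v$, a cell $I$ contributes $O(p_IL_I/s_I)$ to the regret, as we show in Section~\ref{sec:together}. We therefore define
\[
W(t)=\sum_{I\text{ created before round }t}\frac{p_IL_I(t)}{s_I}.
\]
The next lemma holds for every realization of the feedback.

\begin{lemma}\label{lem:weights}
For every $t\le T+1$:
\begin{enumerate}
\item[(i)] $8^jm_j(t)\le Q(t)$ for all $j$, and $L_I(t)\ge8$ for all cells created before round $t$. Every cell $I$ of depth $j$ split before round $t$ satisfies $p_IS_I\ge8^{j+1}|I|$.
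\item[(ii)] $W(t)\le64\,Q(t)$.
\item[(iii)] $W(t)\le32\sum_j\omega_jm_j(t)+96\,\eps\,Q(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (i) by induction on $t$, the case $t=1$ being immediate. A cell $I$ of depth $j$ that was split in an earlier round had $L_I\ge8$ in that round. By~\eqref{eq:geometry},
\[
p_IS_I\ge8p_I/s_j^2\ge8|I|/s_j^3=8^{j+1}|I|.
\]
Summing over these cells gives $8^{j+1}m_{j+1}(t)\le Q(t)$. Also, $m_0=1\le Q(t)$. Hence $q_I\le Q(t)$ for all created cells, and so $L_I(t)\ge8$.

For (ii) and (iii), let $W_j$ be the contribution of depth $j$ to $W(t)$, and assume $m=m_j(t)>0$. The creation of a pair of siblings increases $m_j$ from some $y_0$ to some $y_1$. The pair has total length $y_1-y_0$, and both cells have $q_I\ge8^jy$ for all $y\in[y_0,y_1]$. The same holds for the set of roots, with $[y_0,y_1]=[0,1]$. Since $p_I/s_j\le2\cdot4^j|I|$, we get
\[
W_j\le16\cdot4^j\int_0^m\log\frac{eQ(t)}{8^jy}\,dy=16\cdot4^jm\log\frac{e^2Q(t)}{8^jm}.
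\]
For any $a\ge1$, the inequality $\log(ex)\le x$ with $x=Q(t)/(a8^jm)$ now gives
\begin{equation}\label{eq:Wj}
W_j\le16\cdot4^jm\log(ea)+16\,s_jQ(t)/a.
\end{equation}
Taking $a=1$ and using (i) yields $W_j\le32s_jQ(t)$. This proves (ii). It also shows that the depths with $s_j<\eps$ contribute at most $64\eps Q(t)$.

If $s_j\ge\eps$, take $a=(s_j/\eps)^2$ in~\eqref{eq:Wj} to get $W_j\le32\omega_jm+16\eps^2Q(t)/s_j$. Since $\sum_{j:s_j\ge\eps}1/s_j\le2/\eps$, part (iii) follows.
\end{proof}

\subsection{The Cost of Underestimating the Optimum}\label{sec:optimism}

Let $I_t$ be the cell selected in round $t$. For $z\ge0$, define
\[
Z_t=\max\Big\{\frac{v}{U_{I_t}(t)}-1,\,0\Big\},\qquad \Gamma(z)=\max\{Q(t):t\le T,\ Z_t>z\},
\]
with $\max\varnothing=0$. Thus $\Gamma(z)$ is the last moment, measured in revenue, at which all indices underestimate $v$ by a factor larger than $1+z$.

For a cell $I$ selected at least once, let $t_I\le T$ be the last round in which it is selected. The revenue of the first $t$ rounds is $Q(t+1)-1\le Q(t)$. Applying this to the last round with $Z_t>z$ gives
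\begin{equation}\label{eq:Gamma}
\sum_{I:\,Z_{t_I}>z}p_IS_I\le\Gamma(z).
\end{equation}

\begin{lemma}\label{lem:optimism}
For every $z\ge0$,
\[
\E\,\Gamma(z)\le\frac1{2000}\sum_{i\ge0}8^ie^{-8z/s_i}\,\E m_i.
\]
\end{lemma}
\begin{proof}
Since $r(p)\le p$, only finitely many roots contain a price with $r(p)>v/2$. Hence the supremum of $r$ over some root equals $v$. Halving repeatedly, we obtain a deterministic chain of cells, one of each depth, on each of which the supremum of $r$ is $v$. In every round, one cell of this chain is active.

Let $I$ be the chain cell of depth $i$. Put $s=s_i$, $\lambda=s+z$, and $a=8(1+z/s)$, and let $Y^-$ be as in Lemma~\ref{lem:ville}. Suppose that $I$ is active in round $t$ and $Z_t>z$. Then $(1+z)U_I(t)<v\le(1+s)p_ID_I$ by~\eqref{eq:geometry}, that is,
\[
(1+z)(1+s)\big(S_I(t)+1+L_I(t)/s\big)<(N_I(t)+1)D_I.
\]
Since $D_I\le1\le1+\lambda\le(1+z)(1+s)$, it follows that $(1+\lambda)(S_I(t)+L_I(t)/s)<N_I(t)D_I$. Multiplying by $\lambda/(1+\lambda)$ and using $Q(t)\ge q_I$, we obtain
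\[
Y^->(1+z/s)L_I(t)\ge a+8\log(Q(t)/q_I).
\]
Every such round therefore satisfies
\begin{equation}\label{eq:late}
Q(t)\le q_I\,e^{(Y^--a)/8}\,\one\{Y^->a\}.
\end{equation}

Condition on the history up to the creation of $I$. This fixes $q_I$, and $Y^-$ is stochastically dominated by a standard exponential variable. The conditional expectation of the right-hand side of~\eqref{eq:late} is thus at most
\[
q_I\int_a^\infty e^{(y-a)/8}e^{-y}\,dy=\frac87e^{-8}\,q_I\,e^{-8z/s_i}\le\frac{q_I\,e^{-8z/s_i}}{2000}.
\]
If $I$ is created, then $q_I\le8^im_i$. Finally, $\Gamma(z)$ is at most the sum of the right-hand sides of~\eqref{eq:late} over the created chain cells. Taking expectations proves the lemma.
\end{proof}

\subsection{The Size of the Tree}\label{sec:tree}

A cell can be split because it is nearly optimal, because its observations are too high, or because the optimum is underestimated. We show that the last two causes account for at most $3/7$ of $\Sigma$.

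\begin{lemma}\label{lem:tree}
It holds that $\Sigma\le1570\,J_D(\eps)+2\eps(1+G)$.
\end{lemma}
\begin{proof}
The total length of the split cells of depth $j$ is $m_{j+1}$. We divide these cells into three classes.

\smallskip\noindent\emph{Class 1: $g(p_I)\le6s_j$.}
For $p\in(p_I-|I|/2,p_I]$, monotonicity and~\eqref{eq:geometry} give $r(p)\ge(1-s_j/2)r(p_I)$, so $g(p)\le7s_j$. These intervals are disjoint, because each lies in the cell of depth $j$ immediately to the left of $I$. The class therefore has total length at most $2\Lambda_j$, where $\Lambda_j$ is the Lebesgue measure of $\{p:g(p)\le7s_j\}$.

\smallskip\noindent\emph{Class 2: $g(p_I)>6s_j$ and $Z_{t_I}\le s_j$.}
Write $s=s_j$ and $L=L_I(t_I)$. The splitting rule gives $S_I\ge L/s^2\ge8/s^2$, and so $1+L/s\le2sS_I$. Since $N_I=N_I(t_I)+1$, we have
\[
N_Iv\le(1+s)N_IU_I(t_I)\le(1+s)^3(1+2s)\,p_IS_I\le e^{5s}p_IS_I.
\]
On the other hand, $p_ID_I=(1-g(p_I))v\le e^{-6s}v$. Hence $N_ID_I\le e^{-s}S_I$, and
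\[
sS_I-(e^s-1)D_IN_I\ge(s-1+e^{-s})S_I\ge\frac{s^2S_I}3\ge\frac83.
\]
By Lemma~\ref{lem:ville} with $\lambda=s$, a cell falls in this class with probability at most $e^{-8/3}\le1/14$, given that it is created. The expected total length of the class is thus at most $\E m_j/14$.

\smallskip\noindent\emph{Class 3: all remaining cells, which have $Z_{t_I}>s_j$.}
By Lemma~\ref{lem:weights}(i) and~\eqref{eq:Gamma}, their total length is at most $8^{-j-1}\Gamma(s_j)$.

\smallskip
Adding the three bounds and applying Lemma~\ref{lem:optimism}, we get
\begin{equation}\label{eq:recursion}
\E m_{j+1}\le2\Lambda_j+\frac{\E m_j}{14}+\frac1{16000}\sum_{i\ge0}8^{i-j}e^{-8\cdot2^{i-j}}\,\E m_i.
\end{equation}
For each fixed $i$, inequality~\eqref{eq:omega} and the bound $x^3e^{-8x}\le1$ give
\begin{equation}\label{eq:kernel}
\sum_{j\ge0}\omega_j8^{i-j}e^{-8\cdot2^{i-j}}\le\sum_{j\ge i}2^{i-j}\omega_i+\sum_{j<i}2^{j-i}\omega_i\le3\omega_i.
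\end{equation}

Now write $\Sigma=\omega_0+\sum_{j\ge0}\omega_{j+1}\E m_{j+1}$. If $s_j<\eps$, then $\omega_{j+1}m_{j+1}\le s_{j+1}Q$ by Lemma~\ref{lem:weights}(i), so these terms add up to at most $\eps(1+G)$. For the other terms, we use $\omega_{j+1}\le4\omega_j$, \eqref{eq:recursion}, and~\eqref{eq:kernel}. This yields
\begin{equation}\label{eq:self}
\Sigma\le\omega_0+\eps(1+G)+8\sum_{j:s_j\ge\eps}\psi_\eps(s_j)\Lambda_j+\Big(\frac27+\frac{12}{16000}\Big)\Sigma.
\end{equation}

To bound the remaining sum, let $\sigma(p)=\max\{\eps,g(p)/7\}$, so that $g_\eps/7\le\sigma\le g_\eps$. By~\eqref{eq:psi},
\[
\sum_{j:s_j\ge\eps}\psi_\eps(s_j)\Lambda_j=\int_0^1\sum_{j:s_j\ge\sigma(p)}\psi_\eps(s_j)\,dp\le2\int_0^1\psi_\eps(\sigma(p))\,dp\le98\,J_D(\eps).
\]
Also, $\omega_0=\psi_\eps(1)\le J_D(\eps)$. Thus~\eqref{eq:self} gives $\Sigma\le785J_D(\eps)+\eps(1+G)+\frac37\Sigma$. Since $\Sigma$ is finite, the lemma follows.
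\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

We can now bound the regret of Algorithm~\ref{alg:main}.

\begin{theorem}\label{thm:upper}
For every demand curve $D$ with $v>0$ and every $T$, \RCZ\ satisfies $R_T(D)\le C\,\Phi_T(D)$.
\end{theorem}
\begin{proof}
Consider a cell $I$ selected at least once, and write $s=s_I$, $L=L_I(t_I)$, and $w_I=p_IL/s$. We have $S_I(t_I)\le L/s^2$. Indeed, either $I$ was not selected before round $t_I$, or it was not split at its previous selection, and $L_I(t)$ is nondecreasing in $t$. Using $(1+s)^2\le1+3s\le4$ and $L/s\ge8$, we get
\[
N_IU_I(t_I)=(1+s)^2p_I\big(S_I(t_I)+1+L/s\big)\le p_IS_I+3w_I+4p_I+4w_I\le p_IS_I+8w_I.
\]
Hence $N_Iv\le(1+Z_{t_I})(p_IS_I+8w_I)$. Summing over the selected cells gives
\[
G-\sum_{t=1}^Tp_tx_t\le8W(T+1)+\int_0^\infty\sum_{I:\,Z_{t_I}>z}(p_IS_I+8w_I)\,dz.
\]

Fix $z$ such that the inner sum is nonempty, and let $t$ be the last round with $Z_t>z$. All cells in that sum have $t_I\le t$. By Lemma~\ref{lem:weights}(ii), their weights $w_I$ add up to at most $W(t)\le64Q(t)=64\Gamma(z)$. Together with~\eqref{eq:Gamma}, this bounds the integrand by $513\,\Gamma(z)$. By Lemma~\ref{lem:optimism},
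\[
513\int_0^\infty\E\,\Gamma(z)\,dz\le\frac{513}{16000}\sum_{i\ge0}4^i\,\E m_i\le\Sigma.
\]
Taking expectations and applying Lemma~\ref{lem:weights}(iii), we obtain
\[
R_T(D)\le257\,\Sigma+768\,\eps(1+G).
\]
By Lemma~\ref{lem:tree} and $\eps\le1\le J_D(\eps)$, this is at most $C(\eps G+J_D(\eps))$. The algorithm does not depend on $\eps$, so we may take the infimum over $\eps$.
\end{proof}

\begin{corollary}\label{cor:main}
In every BwMJ instance and for every $T$, \RCZ\ satisfies
\[
R_T\le C\min\big\{T\cdot\OPT,\ \sqrt{nT\cdot\OPT},\ (T\cdot\OPT)^{2/3}\big\}.
\]
\end{corollary}
\begin{proof}
We always have $R_T(D)\le G$. By Lemma~\ref{lem:piece}, $J_D(\eps)\le3n/\eps$. If $G\ge n$, the choice $\eps=\sqrt{n/G}$ gives $\Phi_T(D)\le4\sqrt{nG}$, and otherwise $G\le\sqrt{nG}$. Likewise, $J_D(\eps)\le\eps^{-2}$. If $G\ge1$, the choice $\eps=G^{-1/3}$ gives $\Phi_T(D)\le2G^{2/3}$, and otherwise $G\le G^{2/3}$. The claim follows from Theorem~\ref{thm:upper}, \eqref{eq:reduction}, and $\ell(0)\le1$.
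\end{proof}

By Section~\ref{sec:applications}, Corollary~\ref{cor:main} gives all the upper bounds in the last column of Table~\ref{tab:results}. It also gives regret $O(\min\{\sqrt{nT},T^{2/3}\})$ in first-price auctions where the highest competing bid takes $n$ values.

Theorem~\ref{thm:upper} is useful beyond step functions as well. Suppose that $v-r(p)\ge b(p-p^\star)^2$ for some price $p^\star$ and a constant $b>0$. Substituting $p-p^\star=w\sqrt{\eps/b}$ in the integral gives $J_D(\eps)=O(\eps^{-3/2})$, so the regret is $O(T^{3/5})$. This matches the $\Omega(T^{3/5})$ lower bound of~\cite{DLS26} for that class.

\section{On the Optimality of the \texttt{RCZ} Algorithm}\label{sec:lower}

We first prove a lower bound around a given demand curve. We then derive from it both the minimax lower bound and the instance-wise optimality of \RCZ. In this section, feedback is Bernoulli, so a demand curve specifies the instance.

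\begin{definition}
A \emph{lift} of $D$ is a curve $\max\{D,\,y\one_{[0,\xi]}\}$ with $\xi,y\in(0,1]$. For $\kappa\in(0,1/2]$, a curve $D$ with $v>0$ is \emph{$\kappa$-nondegenerate} if $D((1-\kappa)v)\le1-\kappa$.
\end{definition}

A lift is a demand curve with at most one additional value. A left-continuous curve with $v>0$ is $\kappa$-nondegenerate for some $\kappa$ unless $D(v)=1$, that is, unless an optimal price sells with probability one. Since $p\ge r(p)$, every $\kappa$-nondegenerate curve satisfies
\begin{equation}\label{eq:nondeg}
g(p)\le\kappa\ \Longrightarrow\ D(p)\le1-\kappa.
\end{equation}
In particular, $v\le1-\kappa$.

Let $\kl$ denote the Bernoulli relative entropy. We use the following consequence of the chain rule and data processing (see~\cite{GMS19}). If $\E$ and $\E'$ refer to the same policy run on $D$ and $D'$, and $F\in[0,1]$ is a function of the history, then
\begin{equation}\label{eq:change}
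\E\sum_{t=1}^T\kl\big(D(p_t),D'(p_t)\big)\ge\kl(\E F,\E'F).
\end{equation}
We also use the standard bounds $a\log(1/b)-\log2\le\kl(a,b)\le(a-b)^2/(b(1-b))$.

\begin{lemma}\label{lem:lower}
Let $D$ be $\kappa$-nondegenerate with $D(1)=v$. For every $T$ and every policy, there is a curve $D'$, equal to $D$ or to a lift of $D$ with optimum at most $2v$, such that
\[
R_T(D')\ge c\kappa^2\min\{G,\Phi_T(D)\}.
\]
\end{lemma}
\begin{proof}
Let $\gamma=\kappa/4$ and $K=3000/\kappa^2$. We prove the following claim: \emph{if $\eps\in(0,\gamma]$ and the regret is at most $\eps G/64$ on all the curves in the statement, then $J_D(\eps)<K\eps G$.}

The claim implies the lemma. If $J_D(\gamma)\ge K\gamma G$, then some regret exceeds $\gamma G/64$. Otherwise, since $J_D$ is continuous and at least $1$, there is $\eps<\gamma$ with $J_D(\eps)=K\eps G$. Then some regret exceeds $\eps G/64\ge\Phi_T(D)/(64(K+1))$.

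\smallskip\noindent\emph{Step 1: the alternatives.}
Let $X=\{\xi:g(\xi)\le\gamma\}$ and $J_X=\int_X\psi_\eps(g_\eps(\xi))\,d\xi$. Since $D\ge v$, we have $g(p)\le1-p$. The interval $[1-\eps,1]$ then shows that $J_X\ge1/\eps$. By~\eqref{eq:psi},
\begin{equation}\label{eq:JX}
J_D(\eps)\le J_X+\frac1{\eps\gamma}\le\frac{5J_X}\kappa.
\end{equation}
For $\xi\in X$, define
\[
\eta_\xi=\tfrac14\sqrt{\eps\,g_\eps(\xi)},\qquad y_\xi=e^{\eta_\xi}v/\xi,\qquad D_\xi=\max\{D,\,y_\xi\one_{[0,\xi]}\}.
\]
We have $\eta_\xi\le g_\eps(\xi)/4\le\gamma$. By~\eqref{eq:nondeg},
\[
y_\xi=\frac{e^{\eta_\xi}D(\xi)}{1-g(\xi)}\le\frac{1-\kappa}{(1-\gamma)^2}\le1-\frac\kappa2.
\]
So $D_\xi$ is a lift, and its optimum is $e^{\eta_\xi}v\le2v$. Let $\KL_\xi$ be the left-hand side of~\eqref{eq:change} for $D'=D_\xi$.

\smallskip\noindent\emph{Step 2: the information given by one price.}
We show that, for every $p\in[0,1]$,
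\begin{equation}\label{eq:oneprice}
\int_X\frac{\kl(D(p),D_\xi(p))}{g_\eps(\xi)^2}\,d\xi\le\frac{36}\kappa\,v\,g_\eps(p).
\end{equation}
The integrand vanishes outside $X_p=\{\xi\in X:\xi\ge p,\ D(p)<y_\xi\}$. For $\xi\in X_p$, put $\delta_\xi=1-D(p)/y_\xi>0$. Then
\[
\kl(D(p),D_\xi(p))\le\frac{y_\xi\delta_\xi^2}{1-y_\xi}\le\frac{4v\,\delta_\xi^2}{\kappa\,\xi}.
\]
It therefore suffices to prove
\begin{equation}\label{eq:ratio}
\int_{X_p}\Big(\frac{\delta_\xi}{g_\eps(\xi)}\Big)^2\frac{d\xi}\xi\le9\,g_\eps(p).
\end{equation}
Since $D(p)\ge D(\xi)$, we have $\delta_\xi\le1-(1-g(\xi))e^{-\eta_\xi}\le\frac54g_\eps(\xi)$. The squared ratio in~\eqref{eq:ratio} is thus at most $2$. We consider two cases.
\begin{enumerate}
\item Suppose $g(p)>1/2$. Every $\xi\in X_p$ satisfies $(1-\gamma)v\le\xi D(p)\le2v$. Hence $\log\xi$ lies in an interval of length at most $\log(16/7)<1$. The integral is at most $2\le4g(p)$.
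\item Suppose $g(p)\le1/2$. Then $p>0$, and we substitute $\xi=pe^w$ with $w\ge0$. We have $D(p)/y_\xi=(1-g(p))e^{w-\eta_\xi}\ge e^{w-\eta_\xi-2g(p)}$, so
\[
0<\delta_\xi\le\eta_\xi+2g(p)-w.
\]
The range $w\le4g_\eps(p)$ contributes at most $8g_\eps(p)$. For $w>4g_\eps(p)$, the last display gives $\delta_\xi\le\eta_\xi$ and $\eta_\xi\ge w/2$. Hence
\[
\frac{\delta_\xi}{g_\eps(\xi)}\le\frac{\eta_\xi}{g_\eps(\xi)}=\frac{\eps}{16\eta_\xi}\le\frac\eps{8w}.
\]
This range contributes at most $\int_{4\eps}^\infty\eps^2/(64w^2)\,dw\le\eps$.
\end{enumerate}
This proves~\eqref{eq:ratio}, and so~\eqref{eq:oneprice}. Summing~\eqref{eq:oneprice} over the rounds and taking expectations under $D$, we get
\begin{equation}\label{eq:infoupper}
\int_X\frac{\KL_\xi}{g_\eps(\xi)^2}\,d\xi\le\frac{36}\kappa\big(R_T(D)+\eps G\big)\le\frac{72\,\eps G}\kappa.
\end{equation}

\smallskip\noindent\emph{Step 3: the information that the policy needs.}
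Let $B_\xi=[\xi e^{-\eta_\xi/2},\xi]$. Let $\beta_\xi$ and $\beta'_\xi$ be the expected fractions of rounds with $p_t\notin B_\xi$ under $D$ and $D_\xi$, respectively. Under $D_\xi$, a price outside $B_\xi$ earns at most $ve^{\eta_\xi/2}$, so it loses at least $v\eta_\xi/2$. The assumed regret bound gives
\[
\beta'_\xi\le\frac{\eps}{32\eta_\xi}=\frac18\sqrt{\eps/g_\eps(\xi)}.
\]
Whenever $\beta_\xi\ge1/2$, inequality~\eqref{eq:change} therefore implies
\begin{equation}\label{eq:infolower}
\KL_\xi\ge\frac12\log\frac1{4\beta'_\xi}\ge\frac14\log\frac{e\,g_\eps(\xi)}\eps.
\end{equation}

It remains to control $X'=\{\xi\in X:\beta_\xi<1/2\}$. If $p\in B_\xi$, then $\xi=pe^w$ with $0\le w\le\eta_\xi/2$, so $\sqrt{\eps g_\eps(\xi)}\ge\max\{\eps,8w\}$. By~\eqref{eq:psi} and $d\xi=\xi\,dw\le dw$, every $p$ satisfies
\[
\int_X\one\{p\in B_\xi\}\,\psi_\eps(g_\eps(\xi))\,d\xi\le\int_0^\infty\frac{dw}{\max\{\eps,8w\}^2}=\frac1{4\eps}.
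\]
Averaging over the prices posted under $D$ gives
\[
\int_{X'}\psi_\eps(g_\eps(\xi))\,d\xi\le2\int_X(1-\beta_\xi)\,\psi_\eps(g_\eps(\xi))\,d\xi\le\frac1{2\eps}\le\frac{J_X}2.
\]
Applying~\eqref{eq:infolower} on $X\setminus X'$, we see that the left-hand side of~\eqref{eq:infoupper} is at least $J_X/8$. With~\eqref{eq:JX}, this gives $J_D(\eps)\le2880\,\eps G/\kappa^2<K\eps G$, proving the claim.
\end{proof}

For the minimax lower bound, we apply Lemma~\ref{lem:lower} to a curve with many optimal prices. Such equal-revenue curves also underlie the lower bounds in~\cite{KL03,CCP19,BCMG25}.

\begin{theorem}\label{thm:minimax}
Let $n\ge2$, $T\ge1$, and $\theta\in(0,1]$. For every policy, there is a BwMJ instance with $\ell(\alpha)=1-\alpha$, Bernoulli feedback, at most $n$ pieces, and $\OPT\le\theta$, in which
\[
R_T\ge c\min\big\{\theta T,\ \sqrt{n\theta T},\ (\theta T)^{2/3}\big\}.
\]
\end{theorem}
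\begin{proof}
Let $k=n-1$, $v=\theta/4$, and $b_i=1-(i-1)/(2k)$ for $i=1,\dots,k$. Define
\[
D(p)=\frac{v}{\min\{b_i:b_i\ge p\}}.
\]
This curve has $k$ values and optimum $v$. It satisfies $D(1)=v$, and it is $\frac12$-nondegenerate because $D\le1/2$. We have $g\le\eps$ on each of the $k$ disjoint intervals $(b_i-\frac12\min\{\eps,1/k\},\,b_i]$. Hence
\[
J_D(\eps)\ge\tfrac12\min\{k/\eps,\ \eps^{-2}\}\qquad\text{and}\qquad\Phi_T(D)\ge\tfrac12\min\{\sqrt{kG},\ G^{2/3}\}.
\]
The curve $D$ and its lifts are left-continuous step functions with at most $n$ values, all taken on intervals of positive length. Under $\alpha=1-p$, they are BwMJ instances in the original sense of~\cite{BCMG25}. Lemma~\ref{lem:lower} completes the proof, since $G=\theta T/4$ and $k\ge n/2$.
\end{proof}

Taking $\theta=1$ and using the converse reductions of Section~\ref{sec:applications} gives all the lower bounds in Table~\ref{tab:results}.

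We conclude with instance-wise optimality. No lower bound can hold for a single curve, since a policy may always post that curve's best price. We therefore consider the family $\mathcal N(D)$ of curves that are obtained from $D$ by at most two successive lifts and have optimum at most $2v$. The next theorem shows that a policy designed for this family can improve on the worst-case regret of \RCZ\ over it only by a factor depending on $\kappa$.

\begin{theorem}\label{thm:local}
Let $D$ be $\kappa$-nondegenerate, and let $G=Tv\ge1$. Writing $R_T^\pi$ for the regret of a policy $\pi$, we have
\[
c\kappa^2\big(\Phi_T(D)+\sqrt G\big)\le\inf_\pi\sup_{D'\in\mathcal N(D)}R^\pi_T(D')\le\sup_{D'\in\mathcal N(D)}R^{\RCZ}_T(D')\le C\big(\Phi_T(D)+\sqrt G\big).
\]
\end{theorem}
\begin{proof}
For the lower bound, consider the lift $D_1=\max\{D,v\}$. It has optimum $v$ and satisfies $D_1(1)=v$. It is $\kappa$-nondegenerate because $v\le1-\kappa$. Its relative gap at $p$ is $\min\{g(p),1-p\}$, so $J_{D_1}(\eps)\ge\max\{J_D(\eps),1/\eps\}$. Therefore
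\[
\max\{\Phi_T(D),\sqrt G\}\le\Phi_T(D_1)\le G+1\le2G.
\]
The lower bound follows by applying Lemma~\ref{lem:lower} to $D_1$.

For the upper bound, let $D'\in\mathcal N(D)$. Its optimum lies in $[v,2v]$. Wherever $D'=D$, its relative gap is thus at least $g$. All other prices lie in at most two intervals on each of which $D'$ is constant. Lemma~\ref{lem:piece} gives $J_{D'}(\eps)\le J_D(\eps)+6/\eps$ for all $\eps\in(0,1]$. Evaluating the infimum in $\Phi_T(D')$ at $\max\{\eps,G^{-1/2}\}$, and using that $J_D$ is nonincreasing, we get
\[
\Phi_T(D')\le2\eps G+J_D(\eps)+8\sqrt G.
\]
Hence $\Phi_T(D')\le2\Phi_T(D)+8\sqrt G$, and Theorem~\ref{thm:upper} concludes the proof.
\end{proof}

\end{document}
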